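\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\adi}{\textsc{ADI}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Average Disk-Inspection for Any Number of Agents\\ via Stochastic Domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Disk-Inspection, unit-speed agents leave the center of a unit disk and must see its whole perimeter from outside. Georgiou~\cite{G} computed numerically the best average cost for one agent, $3.549259\ldots$, among trajectories that consist of a segment followed by a sweep in one direction. We solve the average-case problem exactly, over all trajectories and for every number of agents, and we determine all optimal solutions. For one agent the optimum is unique up to symmetry and its cost is Georgiou's constant. For two agents our formula evaluates to $1.79398\ldots$, and for three or more, straight rays are optimal.

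The main step is a domination theorem: for every trajectory there is a segment followed by a sweep that has inspected at least as much at every moment. Combined with a calibration, this also solves the single-agent problem for every moment of order at least one, gives the Pareto frontier between worst-case and average-case cost, and characterizes the attainable bounds on the distribution of the inspection time. No proof relies on numerical computation.

\medskip
\noindent\textit{Keywords:} Inspection, Disk, Average-Case Performance, Stochastic Domination
\end{abstract}

\tableofcontents

\section{Introduction}

A group of hikers is lost at distance one from the straight edge of a forest, and every direction of the edge is equally likely. How should they walk so that the first of them gets out as early as possible on average? This is the average-case form of Bellman's \emph{lost-in-a-forest} problem~\cite{Bellman} for a half-plane. The possible edges are the tangents of a unit disk, and a hiker reaches a tangent exactly when its point of tangency comes into view. For this reason the problem is also called \emph{Disk-Inspection}.

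For one agent, Georgiou~\cite{G} used Fermat's Principle to derive an ODE system for the best trajectory, and obtained the cost $3.549259\ldots$. That analysis assumes that the agent first walks along a segment and then extends the inspected arc at one end only. The assumption is taken over from the classical literature, and we know of no proof of it for the average cost. It is not obviously harmless. An agent moving outwards gains at both ends of the arc, and an agent that cuts across the disk emerges in a new region where the rate of inspection is initially infinite. Within the restricted class, the location of the minimum and the fact that the optimal curve avoids the disk are obtained in~\cite{G} from floating-point computations on grids.

We prove that the restriction loses nothing, for the average and for every other monotone function of the distribution of the inspection time. We then solve the restricted problem analytically, for a class of weighted objectives that includes the inspection of any prescribed fraction of the perimeter. This gives an exact formula for the optimal average cost of $n$ agents, for every $n$, and identifies all optimal solutions. The case $n=1$ is an unconditional and exact form of the main theorem of~\cite{G}.

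\subsection{Related Work}

Finch and Wetzel~\cite{FW} survey Bellman's problem. For a half-plane at distance one, the best worst-case cost is $W_*=1+\sqrt3+7\pi/6$. The path is due to Isbell~\cite{Isbell}, and a complete proof to Joris~\cite{Joris}. The worst case for several agents is settled in~\cite{AGKS,DKP}, and for a prescribed arc in~\cite{CG}. Less is known about expected escape times. Treeby and Wang~\cite{TW} recently solved the case of a ball-shaped forest.

The average case for the half-plane goes back to Gluss~\cite{Gluss}, who conjectured that an optimal path touches the disk again after leaving it. Conley and Georgiou~\cite{CG} obtained the upper bounds $3.5509015$ for one agent, $1.7946051$ for two, and $\frac n{2\pi}\log\frac{1+\sin(\pi/n)}{1-\sin(\pi/n)}$ for $n\ge3$. They also posed the trade-off between worst-case and average-case cost, and gave numerical upper bounds for it. We know of no earlier matching lower bounds for $n\ge2$ or for the trade-off. The optimal single-agent curve, its ODE system and its interpretation through Snell's Law are due to~\cite{G}. The system used here is a weighted version of that one.

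When the distance to the line is unknown, Temerev~\cite{Temerev} gave a computer-assisted proof that a logarithmic spiral has the best competitive ratio. We borrow one step from that proof: lift the inspected arcs to the real line, make the polar angle monotone, and apply the one-dimensional Kneser--Poulsen inequality. A similar unfolding is used by Ghomi and Wenk~\cite{GW} for sphere inspection. An unfolded path may still cross the disk, and its inspected set may still grow at both ends. Our domination theorem removes both features without delaying the inspection at any moment.

\section{Inspection Problems and New Contributions}

We first state the main result, and then the more general theorems behind it.

\subsection{Problem Definition and the Main Result}

The disk is centered at the origin $O$, and its perimeter points are $P_\phi=(\cos\phi,\sin\phi)$. A point $X$ \emph{inspects} $P_\phi$ if $\ip{X}{P_\phi}\ge1$.

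\begin{definition}[Trajectory]
A \emph{trajectory} is any $1$-Lipschitz map $\gamma:[0,\infty)\to\reals^2$ with $\gamma(0)=O$. The \emph{inspection time} $I_\gamma(\phi)\in[1,\infty]$ is the first $t$ at which $\gamma(t)$ inspects $P_\phi$. If a trajectory $\Gamma$ stops at time $T$, we say that $\gamma$ \emph{follows} $\Gamma$ when the two agree on $[0,T]$ after a rotation or reflection fixing $O$.
\end{definition}

\begin{problem}[Average-Case Disk-Inspection with $n$ Agents -- $\adi_n$]
Find trajectories $\gamma_1,\dots,\gamma_n$ that minimize $\mathbb E[\min_i I_{\gamma_i}(\phi)]$, where $\phi$ is uniform in $[0,2\pi)$. Denote the infimum by $C_n$.
\end{problem}

Let $p$ be the solution of
\[
p'(m)=\sqrt{m^2-p(m)^2},\qquad p(0)=0 .
\]
For $0\le c\le2\pi/3$ put $\theta=c/2$. For $2\pi/3<c\le2\pi$, let $\theta$ be the unique root in $(\pi/6,\pi/3)$ of
\[
p(c-2\theta)=(c-2\theta)\sin3\theta .
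\]
In both cases define
\begin{equation}\label{eq:F}
F(c)=\log\frac{1+\sin\theta}{1-\sin\theta}+\frac{c-2\theta}{\cos\theta}+p(c-2\theta)\tan\theta+\int_0^{c-2\theta}p(m)\dd m .
\end{equation}
The next subsection constructs a trajectory $\Gamma^c$ that inspects an arc of length $c$ and then stops. For $c\le2\pi/3$ it is a segment.

\begin{theorem}\label{thm:main}
For every $n\ge1$,
\[
C_n=\frac{n}{2\pi}\,F\!\left(\frac{2\pi}{n}\right).
\]
A solution to $\adi_n$ is optimal if and only if every agent follows $\Gamma^{2\pi/n}$ and the $n$ resulting arcs tile the perimeter.
\end{theorem}

The trajectory $\Gamma^{2\pi}$ belongs to the class considered in~\cite{G}, so $C_1$ is the constant evaluated there as $3.54925958\ldots$.\footnote{The main theorem of~\cite{G} is printed with tolerance $10^{-7}$ around $3.549259$. In view of the value computed in its proof, we read it as a claim of six correct decimals.} For $n=2$, the expansion $p(m)=\frac{m^2}2-\frac{m^4}{32}+\frac{m^6}{768}-\frac{m^8}{49152}+\cdots$ gives $\theta=0.8051\ldots$ and $C_2=1.79398\ldots$. These decimals are numerical evaluations of~\eqref{eq:F}, and nothing below depends on them. For $n\ge3$ the theorem shows that the upper bound of~\cite{CG} is tight.

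\subsection{New Technical Contributions}\label{sec:technical}

The distribution of $I_\gamma$ is described by the \emph{coverage} and by its inverse, the \emph{quantile function}:
\[
M_\gamma(t)=\big|\{\phi\in[0,2\pi):I_\gamma(\phi)\le t\}\big|,\qquad
Q_\gamma(x)=\inf\{t:M_\gamma(t)\ge x\}\quad(0<x\le2\pi).
\]
As in~\cite{CG,G}, we parameterize the tangent at $P_a$ by
\[
L(a,\tau)=(\cos a+\tau\sin a,\ \sin a-\tau\cos a).
\]

\begin{definition}[Sweep]
A \emph{sweep} with \emph{deployment angle} $\theta\in[0,\pi/3]$ is a trajectory $\Gamma$ of the following form. It moves straight and at unit speed to $(1,\tan\theta)=L(2\theta,\tan\theta)$. For $t\ge\sec\theta$ it satisfies $\Gamma(t)=L(a(t),\tau(t))$, where $\tau\ge0$ is continuous, $a$ is continuous and nondecreasing, and $a(\sec\theta)=2\theta$. We set $a=0$ on $[0,1]$ and $a(t)=2\arccos(1/t)$ on $[1,\sec\theta]$, and call $a$ the \emph{progress} of $\Gamma$.
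\end{definition}

By time $t$ a sweep has inspected an arc of length $\min\{a(t),2\pi\}$, so $M_\Gamma\ge\min\{a,2\pi\}$.

\begin{theorem}[Domination]\label{thm:dom}
For every trajectory $\gamma$ there is a sweep whose progress satisfies $a(t)\ge M_\gamma(t)$ for all $t\ge0$.
\end{theorem}

Next we introduce the weighted objectives. Fix $c\in(0,2\pi]$. A \emph{weight} on $[0,c]$ is a Lipschitz function $w$ with $w(0)\ge0$ whose derivative is bounded below, almost everywhere, by a positive constant. For a nondecreasing function $a\ge0$ put
\[
J_w[a]=\int_{\{t\ge0\,:\,a(t)<c\}}w(c-a(t))\dd t,
\]
and let $J_w(\gamma)=J_w[M_\gamma]$. By Fubini's theorem,
\begin{equation}\label{eq:quantile}
J_w(\gamma)=w(0)\,Q_\gamma(c)+\int_0^c w'(c-x)\,Q_\gamma(x)\dd x ,
\end{equation}
where $0\cdot\infty=0$. For example, $c=2\pi$ and $w(m)=m$ give $2\pi\,\mathbb E[I_\gamma]$.

\begin{definition}[Trajectory $\Gamma_w$]\label{def:Gamma}
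Given a weight $w$, define $p,q,\psi$ on $[0,c]$ by
\[
p'=q=\sqrt{w^2-p^2},\quad p(0)=0,\qquad (p,q)=w\,(\cos\psi,\sin\psi),\quad \psi(0)=\tfrac\pi2 .
\]
Put $\theta_w=c/2$ if $c\le2\pi/3$. Otherwise let $\theta_w\in(\pi/6,\pi/3)$ solve
\begin{equation}\label{eq:angle}
3\theta=\tfrac\pi2+\psi(c-2\theta).
\end{equation}
Let $\tau_w$ be the solution on $[2\theta_w,c]$ of the linear equation
\begin{equation}\label{eq:tau}
\tau_w'(x)=1-\tau_w(x)\cot\psi(c-x),\qquad \tau_w(2\theta_w)=\tan\theta_w .
\end{equation}
The sweep $\Gamma_w$ deploys at angle $\theta_w$, traverses $x\mapsto L(x,\tau_w(x))$ at unit speed, and stops. We write $T_w$, $a_w$, $Q_w$ for its length, progress and quantile function. For $w(m)=m$ on $[0,c]$ we write $\Gamma^c=\Gamma_w$.
\end{definition}

Lemma~\ref{lem:wellposed} shows that these objects are well defined. For $w(m)=m$ and $c=2\pi$, the pair $\psi(2\pi x)$, $\tau_w(2\pi-2\pi x)$ solves the system of~\cite{G}. Equation~\eqref{eq:angle} replaces the numerical search for its initial condition. For $0\le\theta\le\min\{\pi/3,c/2\}$ let
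\begin{equation}\label{eq:G}
G_w(\theta)=w(c)+\int_0^\theta w(c-2u)\sec u\tan u\dd u+p(c-2\theta)\tan\theta+\int_0^{c-2\theta}p(m)\dd m .
\end{equation}

\begin{theorem}[Weighted Inspection]\label{thm:weighted}
For every weight $w$, the minimum of $J_w$ over all trajectories is $G_w(\theta_w)$. It is attained exactly by the trajectories that follow $\Gamma_w$. Moreover, $\|\Gamma_w(t)\|>1$ for all $t>1$.
\end{theorem}

In particular, Gluss's conjecture fails for every weight. Our last theorem covers the range from the average case to the worst case.

\begin{theorem}[Other Single-Agent Criteria]\label{thm:criteria}
Let $c=2\pi$.
\begin{enumerate}
\item[(a)] For $\lambda\in[0,1)$ let $w_\lambda(m)=\lambda+(1-\lambda)\frac{m}{2\pi}$. The minimizers of $\lambda\sup I_\gamma+(1-\lambda)\mathbb E[I_\gamma]$ are the trajectories that follow $\Gamma_{w_\lambda}$. Every trajectory that is Pareto-optimal for $(\sup I_\gamma,\mathbb E[I_\gamma])$ and has $\sup I_\gamma>W_*$ follows some $\Gamma_{w_\lambda}$.
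\item[(b)] Let $f\in C^1[1,\infty)$ be convex with $f'>0$, for instance $f(t)=t^s$ with $s\ge1$. There is a unique weight with $w(0)=0$ and $w'(2\pi-x)=f'(Q_w(x))$ almost everywhere. The minimizers of $\mathbb E[f(I_\gamma)]$ are the trajectories that follow $\Gamma_w$.
\item[(c)] Let $R\ge0$ be integrable on $(0,2\pi)$. Some trajectory satisfies $Q_\gamma\le R$ almost everywhere if and only if $\int_0^{2\pi}w'(2\pi-x)R(x)\dd x\ge G_w(\theta_w)$ for every weight with $w(0)=0$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:dom} and~\ref{thm:weighted} are proved in Sections~\ref{sec:dom} and~\ref{sec:weighted}. Section~\ref{sec:consequences} derives Theorems~\ref{thm:main} and~\ref{thm:criteria} from them.

\section{Background Machinery}

\subsection{Polar Description of Trajectories}

On a time interval where $\|\gamma\|\ge1$, write $\gamma=rP_\eta$ with $r=\|\gamma\|$ and $\eta$ continuous. Both $r$ and $\eta$ are Lipschitz. Put
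\[
\alpha=\arccos(1/r),\qquad \tau=\tan\alpha .
\]
Then $\gamma=L(\eta+\alpha,\tau)$, and $\gamma$ inspects exactly the points $P_\phi$ with $\phi\in[\eta-\alpha,\eta+\alpha]$ modulo $2\pi$.

\begin{lemma}\label{lem:speed}
If $\alpha$ has bounded variation on a compact interval where $\|\gamma\|\ge1$, then $\alpha$ and $\tau$ are absolutely continuous there. For either choice $a=\alpha\pm\eta$ we have almost everywhere
\begin{equation}\label{eq:speed}
\|\dot\gamma\|^2=(\dot a-\dot\tau)^2+\tau^2\dot a^2 .
\end{equation}
\end{lemma}

\begin{proof}
The continuous function $\alpha$ is locally Lipschitz off its zero set, so it maps null sets to null sets. By the Banach--Zarecki theorem it is absolutely continuous, and hence so is $\tau$. For any absolutely continuous $a,\tau$,
\[
\tfrac{\mathrm d}{\mathrm dt}L(a,\tau)=\tau\dot a\,P_a+(\dot a-\dot\tau)\,P_{a+\pi/2}.
\]
This gives~\eqref{eq:speed} for $a=\alpha+\eta$, and a reflection gives the other case.
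\end{proof}

The lemma applies to sweeps, since $\eta+\alpha$ is nondecreasing along them.

\begin{lemma}\label{lem:compact}
Every sequence of sweeps has a subsequence whose progress functions converge locally uniformly to the progress of a sweep.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, we may assume that the trajectories converge locally uniformly and that the deployment angles converge. For $t\ge1$ all of the trajectories avoid the open disk. Hence $\alpha$ and $\eta$, normalized by $\eta(1)=\theta$, converge locally uniformly as well. Monotonicity of $\eta+\alpha$ is preserved, so the limit is a sweep. Finally, the progress at time $t\ge1$ equals $\eta(t)+\alpha(t)-(\theta-\arccos(1/t))^+$.
\end{proof}

\subsection{Two Known Inequalities}

The first inequality underlies the worst-case bounds for short arcs, see~\cite{DKP,CG}. The second is the Kneser--Poulsen inequality on the line, see~\cite{Temerev}. We include the short proofs.

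\begin{lemma}\label{lem:two}
If by time $t$ a trajectory has inspected two perimeter points at angular distance $2\beta\le2\pi/3$, then $t\ge\sec\beta$.
\end{lemma}

\begin{proof}
Suppose that $P$ is inspected from $X$, and then $P'$ from $Y$. Since $\|P+P'\|=2\cos\beta\ge1$,
\[
2\le\ip{X}{P+P'}+\ip{Y-X}{P'}\le2\cos\beta\,\big(\|X\|+\|Y-X\|\big)\le2t\cos\beta .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:KP}
If finitely many closed intervals are translated so that no distance between two centers decreases, then the measure of their union does not decrease.
\end{lemma}

\begin{proof}
Group the intervals according to the components of the new union. With new centers $y_i$ and half-lengths $\alpha_i$, a component has length $\max(|y_i-y_j|+\alpha_i+\alpha_j)$, taken over $i,j$ in its group. This is at least the diameter of the old union of that group. Now sum over the groups.
\end{proof}

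\section{Sweeps Dominate All Trajectories}\label{sec:dom}

We first remove crossings of the disk in a discrete setting. We then remove growth at both ends of the inspected arc, and finally pass to the limit.

\subsection{Closing the Gaps of a Discrete Trajectory}

\begin{definition}[Chain]
A \emph{chain} consists of radii $r_1,\dots,r_\nu>1$ and real angles $\eta_1,\dots,\eta_\nu$ with increments $\Delta_i=\eta_i-\eta_{i-1}\in[0,\pi]$. Its \emph{stops} are $X_i=r_iP_{\eta_i}$, and $t_i$ is the length of the polygon $OX_1\cdots X_i$. With $\alpha_i=\arccos(1/r_i)$, put
\[
V_i=[b_i,a_i]=[\eta_i-\alpha_i,\eta_i+\alpha_i]\subset\reals,\qquad K(t)=\Big|\bigcup_{t_i\le t}V_i\Big| .
\]
We call $K$ the coverage of the chain. It is measured on the real line.
\end{definition}

\begin{lemma}\label{lem:gaps}
For every chain with coverage $K_0$ there is a chain with coverage $K\ge K_0$ such that $b_i\le a_{i-1}<a_i$ for all $i\ge2$.
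\end{lemma}

\begin{proof}
Among the chains with $K\ge K_0$, take one with the fewest stops. Keep its radii, and choose the increments so as to minimize $t_\nu$ subject to $K\ge K_0$. The minimum exists because each $K(t)$ is upper semicontinuous in the increments. Note that the edge length $d_i=\|X_i-X_{i-1}\|$ is strictly increasing in $\Delta_i\in[0,\pi]$.

\emph{The right endpoints increase.} Suppose that $a_i\le a_{i-1}$. Since $\eta_i\ge\eta_{i-1}$, we have $V_i\subseteq V_{i-1}$. If $i=\nu$ or $\Delta_i+\Delta_{i+1}\le\pi$, delete $X_i$. No remaining stop is delayed, so the coverage does not decrease. Otherwise, lower $\Delta_i$ and $\Delta_{i+1}$ until their sum is $\pi$, and then delete $X_i$. Again no stop is delayed. All half-lengths are below $\pi/2$, so the intervals with indices below $i$ remain disjoint from those with indices above $i$, and the coverage does not decrease. In either case we contradict the minimality of $\nu$.

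\emph{There are no gaps.} Suppose that $b_i>a_{i-1}$, that is,
\begin{equation}\label{eq:gap}
\Delta_i>\alpha_{i-1}+\alpha_i .
\end{equation}
The set $S=V_1\cup\dots\cup V_{i-1}$ lies in $(-\infty,a_{i-1}]$. If $b_k>a_{i-1}$ for all $k\ge i$, a small decrease of $\Delta_i$ lowers $t_i,\dots,t_\nu$ and preserves every $|V_1\cup\dots\cup V_l|$, which is impossible. So there is a first $k>i$ with $b_k\le a_{i-1}$, that is,
\begin{equation}\label{eq:closed}
\Delta_i+\dots+\Delta_k\le\alpha_{i-1}+\alpha_k<\pi .
\end{equation}
For $i\le j\le k$ we have $d_j>0$ by the first part, and
\[
\ell_j:=\frac{\partial d_j}{\partial\Delta_j}=\frac{r_{j-1}r_j\sin\Delta_j}{d_j}
\]
is the distance from $O$ to the line $X_{j-1}X_j$. In particular $\ell_i>0$. We claim that $\ell_j<\ell_i$ for some $j$ with $i<j\le k$.

Write $\beta_j(h)=\arccos(h/r_j)$. If $\ell_j>0$, then $\Delta_j$ equals $\beta_j(\ell_j)+\beta_{j-1}(\ell_j)$ or $|\beta_j(\ell_j)-\beta_{j-1}(\ell_j)|$, according to whether the foot of the perpendicular from $O$ lies on the edge or not. Differentiation shows that $|\beta_j(h)-\beta_{j-1}(h)|$ is nondecreasing on $[0,\min\{r_{j-1},r_j\}]$. Its value at the right endpoint is at most $\max\{\alpha_{j-1},\alpha_j\}$. Thus~\eqref{eq:gap} forces $\Delta_i=\beta_i(\ell_i)+\beta_{i-1}(\ell_i)$, and then also $\ell_i<1$. If the claim failed, we would have $\Delta_j\ge\beta_j(\ell_i)-\beta_{j-1}(\ell_i)$ for all $i<j\le k$. Summing gives
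\[
\Delta_i+\dots+\Delta_k\ge\beta_{i-1}(\ell_i)+\beta_k(\ell_i)>\alpha_{i-1}+\alpha_k ,
\]
contrary to~\eqref{eq:closed}. This proves the claim.

Take such a $j$, and decrease $\eta_i,\dots,\eta_{j-1}$ by a small $\varepsilon>0$. The result is a chain, because $\Delta_i>0$ and $\Delta_j<\pi$. The times $t_i,\dots,t_{j-1}$ decrease, and $t_j,\dots,t_\nu$ change by $(\ell_j-\ell_i)\varepsilon+o(\varepsilon)<0$. For $l\ge i$ put $S_l=V_i\cup\dots\cup V_l$. Since $j\le k$, the moved intervals miss $S$ both before and after the move, so $S\cap S_l$ is unchanged. No distance among $\eta_i,\dots,\eta_l$ decreases, so $|S_l|$ does not decrease, by Lemma~\ref{lem:KP}. Hence $|S\cup S_l|$ does not decrease. The new chain has $K\ge K_0$ and a smaller $t_\nu$, a contradiction.
\end{proof}

\begin{definition}[Tight Trajectory]
Suppose that $\|\gamma\|\ge1$ on $[1,T]$, and put
\[
A(t)=\max_{[1,t]}(\eta+\alpha),\qquad B(t)=\min_{[1,t]}(\eta-\alpha),\qquad N=A-B .
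\]
The agent is \emph{at the front} when $\eta+\alpha=A$, and \emph{at the back} when $\eta-\alpha=B$. We call $\gamma$ \emph{tight} on $[1,T]$ if at every time of $[1,T]$ at least one of these holds.
\end{definition}

The points inspected by time $t$ are then the $P_\phi$ with $\phi\in[B(t),A(t)]$, so $M_\gamma=\min\{N,2\pi\}$. This uses only $\|\gamma\|\ge1$.

\begin{lemma}\label{lem:polygon}
If a chain satisfies $b_i\le a_{i-1}<a_i$ for all $i\ge2$, then the polygon $OX_1\cdots X_\nu$, traversed at unit speed, is tight on $[1,t_\nu]$ and has $N\ge K$ there.
\end{lemma}

\begin{proof}
Since $a_{i-1}\in V_{i-1}\cap V_i$, the edge $X_{i-1}X_i$ lies in the half-plane $\ip{X}{P_{a_{i-1}}}\ge1$ and avoids the open disk. Along this edge $\eta$ runs from $\eta_{i-1}$ to $\eta_i$, and $[\eta-\alpha,\eta+\alpha]$ contains $a_{i-1}$. So for $\phi\in(a_{i-1},a_{i-1}+\pi)$, the condition $\eta+\alpha\ge\phi$ is equivalent to $\ip{X}{P_\phi}\ge1$. This linear inequality fails at $X_{i-1}$, so once it holds, it holds for the rest of the edge. Therefore $\eta+\alpha$ is nondecreasing on each edge, as it is on $OX_1$, and the agent is always at the front. Finally, $[B(t),A(t)]$ contains every $V_i$ with $t_i\le t$.
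\end{proof}

\subsection{From Tight Trajectories to Sweeps}

Growth at both ends within radius $2$ can be absorbed into the deployment. Beyond radius $2$, a one-sided motion can keep up with it. The running maximum in the next lemma is the reflection map of Skorokhod~\cite{Skorokhod}.

\begin{lemma}\label{lem:straighten}
Let $\gamma$ be tight on $[1,T]$. Let $t_*$ be the last time in $[1,T]$ at which $N=2\alpha\le2\pi/3$, and put
\[
\theta=\alpha(t_*),\qquad \sigma(t)=\max_{[t_*,t]}(N-\tau).
\]
Let $\Gamma$ deploy at angle $\theta$, wait until time $t_*$, satisfy $\Gamma=L(N,N-\sigma)$ on $[t_*,T]$, and then stop. Then $\Gamma$ is a sweep, and its progress is at least $N$ on $[1,T]$.
\end{lemma}

\begin{proof}
The time $t_*$ exists because $N(1)=\alpha(1)=0$. Also $t_*\ge\|\gamma(t_*)\|=\sec\theta$. For $t\le t_*$ we have $N(t)\le2\theta\le2\pi/3$, so Lemma~\ref{lem:two} gives $N(t)\le\min\{2\theta,2\arccos(1/t)\}$, which is the progress of $\Gamma$. On $[t_*,T]$ the progress is $N$. The function $\tilde\tau=N-\sigma$ satisfies $\tilde\tau(t_*)=\tan\theta$ and $0\le\tilde\tau\le\tau$. It remains to bound the speed of $\Gamma$ on $(t_*,T)$.

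By tightness, $\alpha=\min\{A-\eta,\eta-B\}$ has bounded variation, so Lemma~\ref{lem:speed} applies. The running maximum of an absolutely continuous function is absolutely continuous, and almost everywhere its derivative is $0$ or that of the function. Hence $N$ and $\sigma$ are absolutely continuous, and almost everywhere
\[
\|\dot\Gamma\|^2=\dot\sigma^2+\tilde\tau^2\dot N^2,\qquad \dot\sigma\in\{0,\dot N-\dot\tau\},\qquad \dot\sigma\ge0 .
\]

Suppose that at time $t$ the agent is at the front but not at the back. The same is true near $t$, so $B$ is constant there and $N=\eta+\alpha-B$. By~\eqref{eq:speed}, $(\dot N-\dot\tau)^2+\tau^2\dot N^2\le1$, and thus $\|\dot\Gamma\|\le1$. The case of an agent only at the back is symmetric.

Suppose instead that the agent is at both ends. Then $N(t)=2\alpha(t)$, so $r(t)>2$ by the choice of $t_*$. The nonnegative function $N-2\alpha$ has a minimum at $t$. Hence, if $N$ and $\alpha$ are differentiable at $t$,
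\begin{equation}\label{eq:both}
0\le\dot N=2\dot\alpha\le r^2\dot\alpha=\dot\tau .
\end{equation}
It follows that $\dot\sigma=0$ and $\|\dot\Gamma\|\le2\tau\dot\alpha=2\dot r/r<1$.
\end{proof}

\subsection{The Continuum Limit -- Proof of Theorem~\ref{thm:dom}}

Fix an integer $k\ge1$ and put $\varepsilon=1/k$. For each $t\in\{\varepsilon,2\varepsilon,\dots,k\}$, the set of points inspected by $\gamma$ up to time $t$ is compact. Each of its points $P_\phi$ is interior to the arc inspected from $(1+\varepsilon)\gamma(I_\gamma(\phi))$. Choose a finite subcover for each such $t$. Let $s_1<\dots<s_\nu$ be all the times $I_\gamma(\phi)$ used, and put $Y_i=(1+\varepsilon)\gamma(s_i)$. If no time is used, every sweep satisfies~\eqref{eq:approx} below.

Choose polar angles $\eta_i'$ of the $Y_i$ with $|\eta_i'-\eta_{i-1}'|\le\pi$, and form the chain with $r_i=\|Y_i\|$ and $\Delta_i=|\eta_i'-\eta_{i-1}'|$. Its edges have the same lengths as those of $OY_1\cdots Y_\nu$, so $t_i\le(1+\varepsilon)s_i$. Also $|\eta_i-\eta_j|\ge|\eta_i'-\eta_j'|$ for all $i,j$. Projection from $\reals$ to the circle does not increase measure, so Lemma~\ref{lem:KP} gives $K((1+\varepsilon)t)\ge M_\gamma(t)$ for every $t$ in the grid.

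Lemmas~\ref{lem:gaps}, \ref{lem:polygon} and~\ref{lem:straighten} now give a sweep with progress $a^{(k)}\ge K$. Rounding $t$ up to the grid, we obtain
\begin{equation}\label{eq:approx}
a^{(k)}\big((1+\varepsilon)(t+\varepsilon)\big)\ge M_\gamma(t)\qquad(0\le t\le k).
\end{equation}
Let $k\to\infty$ and apply Lemma~\ref{lem:compact}.\qed

\section{A Calibration Solves Weighted Inspection}\label{sec:weighted}

Fix a weight $w$ on $[0,c]$. The following elementary facts are proved in Appendix~\ref{app:wellposed}.

\begin{lemma}\label{lem:wellposed}
The objects of Definition~\ref{def:Gamma} exist and are unique. Moreover:
\begin{enumerate}
\item[(i)] $p\in C^1[0,c]$ and $\psi\in C[0,c]$. On $(0,c]$ the function $\psi$ is locally Lipschitz, takes values in $(0,\pi/2)$, and satisfies $\psi'=-1+(w'/w)\cot\psi$ almost everywhere.
\item[(ii)] On $[0,c/2]$, the function $\chi(\theta)=3\theta-\psi(c-2\theta)-\pi/2$ is negative for $\theta<\theta_w$ and positive for $\theta>\theta_w$.
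\item[(iii)] $\tau_w>0$ on $[2\theta_w,c]$, and $T_w<30$.
\end{enumerate}
\end{lemma}

\subsection{The Optimal Sweep}

We use a calibration, that is, a function of the agent's state that cannot decrease faster than cost is paid. A sweep with $\theta>c/2$ can be replaced by the one that deploys at angle $c/2$ and stops, without changing $\min\{a,c\}$. So it suffices to treat $\theta\le c/2$.

\begin{lemma}\label{lem:calibration}
Every sweep with deployment angle $\theta\le c/2$ and progress $a$ satisfies $J_w[a]\ge G_w(\theta_w)$. Equality holds if and only if $\theta=\theta_w$ and the sweep agrees with $\Gamma_w$ on $[0,T_w]$.
\end{lemma}

\begin{proof}
Assume that $J_w[a]<\infty$, and let $T\le\infty$ be the first time at which $a=c$. The interval $[0,\sec\theta]$ contributes the first two terms of~\eqref{eq:G} to $J_w[a]$. From time $\sec\theta$ until time $T$, put $m=c-a(t)$ and
\[
U(t)=p(m)\,\tau(t)+\int_0^{m}p(u)\dd u .
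\]
Then $U(\sec\theta)$ is the sum of the last two terms of~\eqref{eq:G}. By Lemma~\ref{lem:speed} and the Cauchy--Schwarz inequality, almost everywhere
\begin{equation}\label{eq:CS}
-\dot U=p(m)\,(\dot a-\dot\tau)+q(m)\,\tau\dot a\le\sqrt{p(m)^2+q(m)^2}=w(m).
\end{equation}
If $T<\infty$, then $U(T)=0$. If $T=\infty$, then $w(m(t))$ is nonincreasing and integrable, so $t\,w(m(t))\to0$. Hence $m\to0$, and $U\to0$ because $p\le w$ and $\tau\le t$. In both cases, integrating~\eqref{eq:CS} gives $J_w[a]\ge G_w(\theta)$.

With $w,p,q,\psi$ evaluated at $c-2\theta$, we compute
\begin{align*}
G_w'(\theta)&=w\sec\theta\tan\theta+p\sec^2\theta-2q\tan\theta-2p\\
&=w\sec^2\theta\,\big(\sin\theta-\cos(2\theta-\psi)\big)
=2w\sec^2\theta\,\sin\frac{\pi/2+\theta-\psi}{2}\,\sin\frac{\chi(\theta)}2 .
\end{align*}
For $0<\theta<\min\{\pi/3,c/2\}$ this has the sign of $\chi(\theta)$. So $\theta_w$ is the unique minimizer of $G_w$.

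Consequently $J_w[a]=G_w(\theta_w)$ exactly when $\theta=\theta_w$ and, almost everywhere on $(\sec\theta,T)$,
\begin{equation}\label{eq:equality}
\dot a-\dot\tau=\cos\psi(c-a),\qquad \tau\dot a=\sin\psi(c-a).
\end{equation}
The sweep $\Gamma_w$ satisfies these equations, by~\eqref{eq:tau} and~\eqref{eq:speed}. Conversely, they imply that $\delta=\tau-\tau_w(a)$ satisfies $\dot\delta=-\delta\,\dot a\cot\psi(c-a)$. Thus $\delta^2$ is nonincreasing, and it starts at $0$. So the sweep moves along the curve of $\Gamma_w$, and by~\eqref{eq:equality} it does so at unit speed.
\end{proof}

\subsection{Optimality and Uniqueness -- Proof of Theorem~\ref{thm:weighted}}

Let $\gamma$ be a trajectory, and let $a\ge M_\gamma$ be given by Theorem~\ref{thm:dom}. Lemma~\ref{lem:calibration} yields
\[
J_w(\gamma)\ge J_w[a]\ge G_w(\theta_w)=J_w[a_w]\ge J_w(\Gamma_w).
\]
So the minimum is $G_w(\theta_w)$, and every trajectory that follows $\Gamma_w$ attains it. The bound $\|\Gamma_w(t)\|>1$ for $t>1$ comes from $\tau_w>0$.

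Now suppose that $\gamma$ is optimal. Then $J_w[a]=G_w(\theta_w)$, so $a=a_w$ on $[0,T_w]$. Since $w$ is strictly increasing and $J_w[M_\gamma]=J_w[a]$, we have $M_\gamma=a_w$ almost everywhere on $[0,T_w]$. The function $M_\gamma\le a_w$ is nondecreasing and $a_w$ is continuous, so
\begin{equation}\label{eq:profile}
M_\gamma=a_w\quad\text{on }[0,T_w].
\end{equation}

\emph{The trajectory $\gamma$ is tight.} As $a_w$ is strictly increasing on $[1,T_w]$, the times $I_\gamma(\phi)$ are dense in that interval. Hence $\|\gamma\|\ge1$ there, and $N=a_w$ by~\eqref{eq:profile} and continuity. At a time $t=I_\gamma(\phi)>1$, some lift of $\phi$ lies in $[\eta(t)-\alpha(t),\eta(t)+\alpha(t)]$ but in no $[B(s),A(s)]$ with $s<t$. By continuity this lift is $A(t)$ or $B(t)$, so the agent is at the front or at the back. This condition is closed, and therefore holds throughout $[1,T_w]$.

\emph{Its distance from $O$ is determined.} Apply Lemma~\ref{lem:straighten} to $\gamma$. The resulting sweep has $2\theta=N(t_*)\le c$ and progress at least $a_w$. By Lemma~\ref{lem:calibration} it has $\theta=\theta_w$ and agrees with $\Gamma_w$. Thus $a_w(t_*)=2\theta_w$, which gives $t_*=\sec\theta_w=\|\gamma(t_*)\|$. So $\gamma$ is a unit-speed segment until $t_*$. On $[t_*,T_w]$ we have $\sigma=a_w-\tau_w(a_w)$, which is strictly increasing by~\eqref{eq:equality}. A strictly increasing running maximum equals the function being maximized. Hence $\sigma=N-\tau$, that is, $\tau=\tau_w(a_w)$.

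\emph{It never changes ends.} On $(t_*,T_w)$ the functions $N$ and $\tau$ are now known to be $C^1$, with $\dot N-\dot\tau=\cos\psi>0$. By~\eqref{eq:both}, the agent is never at both ends during this interval. Being at the front and being at the back are closed conditions, so by connectedness one of them holds throughout. After a reflection it is the first. Then $B$ is constant on $[t_*,T_w]$, and after a rotation $B=0$. We conclude that $\gamma=L(N,\tau)=\Gamma_w$ on $[t_*,T_w]$, and so $\gamma$ follows $\Gamma_w$.\qed

\medskip
Taking $\gamma=\Gamma_w$ in~\eqref{eq:profile} shows that $\Gamma_w$ inspects exactly the arc $[0,c]$, and that on $(0,c]$ the function $Q_w$ is the inverse of $a_w$.

\section{Several Agents and Other Criteria}\label{sec:consequences}

\subsection{The Optimal Average Cost -- Proof of Theorem~\ref{thm:main}}

In this subsection $w(m)=m$. Then $p$ and $\psi$ do not depend on $c$, they are smooth for $m>0$, and $\psi'=-1+\cot\psi/m$. On $(\pi/6,\pi/3)$, equation~\eqref{eq:angle} is equivalent to $\cos\psi(c-2\theta)=\sin3\theta$, which is the equation preceding~\eqref{eq:F}. Integration by parts in~\eqref{eq:G} gives $G_w(\theta_w)=F(c)$. So Theorem~\ref{thm:weighted} states that
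\begin{equation}\label{eq:partial}
\int_0^\infty\big(c-M_\gamma(t)\big)^+\dd t\ge F(c),
\end{equation}
with equality for $c>0$ exactly when $\gamma$ follows $\Gamma^c$.

To show that the agents should share the perimeter equally, we prove that $F$ is convex. This requires one estimate, whose proof is in Appendix~\ref{app:barrier}.

\begin{lemma}\label{lem:barrier}
For $w(m)=m$ we have $-\psi'\le\sin\psi/\sqrt2$ on $(0,2\pi]$.
\end{lemma}

\begin{lemma}\label{lem:convex}
$F$ is strictly convex on $[0,2\pi]$.
\end{lemma}

\begin{proof}
On $[0,2\pi/3]$ we have $F'(c)=\sec(c/2)$, which increases strictly to $2$. For larger $c$ we use the parameter $m=c-2\theta>0$. Then $\theta=\pi/6+\psi(m)/3$ and $\mathrm dc/\mathrm dm=1+2\psi'/3\ge1/3$. The right side of~\eqref{eq:F} is stationary in $\theta$, so
\[
F'(c)=H(m):=\sec\theta+m\sin\psi\tan\theta+p(m).
\]
As $m\to0$ we have $c\to2\pi/3$, $F(c)\to F(2\pi/3)$ and $H\to2$. It therefore suffices to show that $H'>0$. Differentiating,
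\[
H'=(m+\tan\theta)\sin\psi+\psi'\cdot\Big(\tfrac13\sec\theta\tan\theta+mZ\Big),\qquad Z=\cos\psi\tan\theta+\tfrac13\sin\psi\sec^2\theta .
\]
Substitute $\cos\psi=\sin3\theta$, $\sin\psi=-\cos3\theta$ and $u=\cos\theta$. This gives
\[
0<Z=\tfrac{11}3u-4u^3\le\tfrac{11\sqrt{11}}{27}<\sqrt2 .
\]
Also $\frac13\sec\theta\le\frac23$. So the factor multiplying $\psi'$ lies strictly between $0$ and $\sqrt2\,(m+\tan\theta)$, and Lemma~\ref{lem:barrier} gives $H'>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\gamma_1,\dots,\gamma_n$, assign each $\phi$ to the least index $i$ that minimizes $I_{\gamma_i}(\phi)$. Let $S_i$ be the set assigned to $i$, and let $c_i=|S_i|$. Then
\[
\int_{S_i}I_{\gamma_i}\dd\phi=\int_0^\infty\big|\{\phi\in S_i:I_{\gamma_i}(\phi)>t\}\big|\dd t
\ge\int_0^\infty\big(c_i-M_{\gamma_i}(t)\big)^+\dd t\ge F(c_i).
\]
Since $\sum c_i=2\pi$, Lemma~\ref{lem:convex} shows that the average cost is at least $\frac n{2\pi}F(2\pi/n)$. If the agents follow $\Gamma^{2\pi/n}$ and their arcs tile the perimeter, each arc contributes at most $F(2\pi/n)$ to the integral of the inspection time. So the bound is attained.

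Conversely, equality forces $c_i=2\pi/n$ by strict convexity, and then each $\gamma_i$ follows $\Gamma^{2\pi/n}$ by~\eqref{eq:partial}. Equality in the first inequality above means that agent $i$ has inspected almost all of $S_i$ when it completes $\Gamma^{2\pi/n}$. So the $n$ closed arcs of length $2\pi/n$ cover the perimeter up to a null set, and hence tile it.
\end{proof}

\subsection{Trade-offs, Moments and Distributions -- Proof of Theorem~\ref{thm:criteria}}

Here $c=2\pi$. We show that $\Gamma_w$ depends continuously on $w$, and use this to select the right weight for each criterion.

\begin{lemma}\label{lem:stable}
If weights $w_k$ converge uniformly to a weight $w$, then $Q_{w_k}\to Q_w$ in $L^1(0,2\pi)$.
\end{lemma}

\begin{proof}
All the sweeps $\Gamma_{w_k}$ stop before time $30$. By Lemma~\ref{lem:compact}, every subsequence of $(a_{w_k})$ has a further subsequence converging uniformly to the progress $a\le2\pi$ of a sweep. Along it, Fatou's lemma and Lemma~\ref{lem:calibration} give
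\[
J_w[a]\le\liminf J_{w_k}[a_{w_k}]\le\lim J_{w_k}[a_w]=J_w[a_w].
\]
Hence $a=a_w$, and the whole sequence converges uniformly to $a_w$. Finally, $\int|Q_{w_k}-Q_w|\dd x=\int|a_{w_k}-a_w|\dd t$, since both are the area between the same two graphs.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let $h(x,y)$ be defined on $(0,2\pi)\times[1,30]$, measurable in $x$, continuous in $y$, and bounded between two positive constants. Then some weight satisfies $w(0)=0$ and $w'(2\pi-x)=h(x,Q_w(x))$ almost everywhere.
\end{lemma}

\begin{proof}
The nondecreasing functions $Q:(0,2\pi)\to[1,30]$ form a convex subset of $L^1$, which is compact by Helly's selection theorem. On this set, convergence in $L^1$ implies convergence almost everywhere. To each $Q$ associate the weight with $w(0)=0$ and $w'(2\pi-x)=h(x,Q(x))$. By dominated convergence and Lemma~\ref{lem:stable}, $Q\mapsto Q_w$ is a continuous map of the set into itself. Schauder's theorem gives a fixed point.
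\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criteria}]
(a) By~\eqref{eq:quantile}, the objective equals $J_{w_\lambda}(\gamma)$, so Theorem~\ref{thm:weighted} identifies its minimizers. Let $W_\lambda$ and $E_\lambda$ be the worst-case and average costs of $\Gamma_{w_\lambda}$. Comparison with Isbell's path gives $\lambda W_\lambda\le W_*$, and $E_\lambda$ is continuous on $[0,1)$ by Lemma~\ref{lem:stable}.

Let $\gamma$ be Pareto-optimal, with costs $W>W_*$ and $E$. Choose $\mu<1$ with $W_\mu<W$. Then $E_0\le E<E_\mu$, so $E=E_\lambda$ for some $\lambda$. Pareto-optimality gives $W\le W_\lambda$. Hence $\gamma$ minimizes $J_{w_\lambda}$ and follows $\Gamma_{w_\lambda}$.

(b) Lemma~\ref{lem:fixed} with $h(x,y)=f'(y)$ gives a weight as stated. For any such weight and any $\gamma$, convexity and~\eqref{eq:quantile} yield
\[
2\pi\,\mathbb E[f(I_\gamma)]=\int_0^{2\pi}f(Q_\gamma)\dd x\ge\int_0^{2\pi}f(Q_w)\dd x+J_w(\gamma)-J_w(\Gamma_w).
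\]
By Theorem~\ref{thm:weighted}, the minimizers are exactly the trajectories that follow $\Gamma_w$. This determines $Q_w$, and hence $w$.

(c) Necessity follows from~\eqref{eq:quantile} and Theorem~\ref{thm:weighted}. For sufficiency, let $\varepsilon>0$ and apply Lemma~\ref{lem:fixed} with $h(x,y)=(y-R(x))^++\varepsilon$. For the resulting weight, the hypothesis reads $\int h(x,Q_w)(Q_w-R)\dd x\le0$. Therefore
\[
\int_0^{2\pi}\big((Q_w-R)^+\big)^2\dd x\le\varepsilon\int_0^{2\pi}R\dd x .
\]
Along some sequence $\varepsilon\to0$, the functions $a_w$ converge uniformly to the progress $a$ of a sweep $\Gamma$. As in Lemma~\ref{lem:stable}, the functions $Q_w$ converge in $L^1$ to $Q(x)=\inf\{t:a(t)\ge x\}$. Thus $Q_\Gamma\le Q\le R$ almost everywhere.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} settles Average-Case Disk-Inspection for every number of agents, with no assumption on the trajectories. For one agent, the curve found in~\cite{G} is the only optimum. The same family of curves is optimal for the higher moments and along the trade-off with the worst case. Equation~\eqref{eq:angle} places all of their deployment angles between Isbell's value $\pi/6$ and $\pi/3$.

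For $n\ge3$, equally spaced rays are in fact optimal for every monotone criterion. Indeed, Theorem~\ref{thm:dom} and Lemma~\ref{lem:two} give $M_\gamma(t)\le2\arccos(1/t)$ for $1\le t<2$, and the rays attain $n$ times this bound until the inspection is complete. For two agents we have treated only the average cost. We do not know whether two symmetric sweeps are optimal for every weight.

\appendix

\section{Proofs Omitted from Section~\ref{sec:weighted}}\label{app:wellposed}

\begin{proof}[Proof of Lemma~\ref{lem:wellposed}]
(i) By Peano's theorem, $p'=\sqrt{(w^2-p^2)^+}$ with $p(0)=0$ has a $C^1$ solution on $[0,c]$. Every solution is nonnegative, and the right side is nonincreasing in $p\ge0$, so the solution is unique. From $p(m)\le m\,w(m)$ we get $p<w$ for small $m>0$, and $p/w\to0$ as $m\to0$.

Suppose that $m_0$ is the first positive point with $p=w$. Then $p'(m_0)=0$. Since $w'$ is bounded below by a positive constant, $w-p$ is increasing just before $m_0$. This is impossible, because $w-p$ is positive there and vanishes at $m_0$. Hence $0<p<w$ on $(0,c]$, and $\psi=\arccos(p/w)$ has the stated range and regularity. Differentiating $p=w\cos\psi$ and using $p'=w\sin\psi$ gives the equation for $\psi'$.

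(ii) By (i), $\chi'=3+2\psi'(c-2\theta)\ge1$ almost everywhere, so $\chi$ is strictly increasing. If $c\le2\pi/3$, then $\chi(c/2)=3c/2-\pi\le0$. If $c>2\pi/3$, then $\chi(\pi/6)<0<\chi(\pi/3)$, so $\chi$ has exactly one zero and it lies in $(\pi/6,\pi/3)$.

(iii) Equation~\eqref{eq:tau} is linear with continuous coefficients. Its solution starts positive and has derivative $1$ at any zero, so it has no first zero. Hence $\tau_w>0$ and $\tau_w'\le1$. Since $\tan\theta_w\le2\theta_w$, we get $\tau_w(x)\le x$. By~\eqref{eq:speed},
\[
T_w\le2+\int_{2\theta_w}^c\big(\tau_w+1-\tau_w'\big)\dd x\le2+\frac{c^2}2+(c-2\theta_w+\tan\theta_w)\le2+2\pi^2+2\pi<30 .\qedhere
\]
\end{proof}

\section{Proofs Omitted from Section~\ref{sec:consequences}}\label{app:barrier}

\begin{proof}[Proof of Lemma~\ref{lem:barrier}]
Put $y=-\psi'=1-\cot\psi/m$ and $z=y-\sin\psi/\sqrt2$. As $m\to0$ we have $q/m=\sin\psi\to1$, so $p/m^2\to1/2$ and $y=1-p/(mq)\to1/2$. Thus $z<0$ near $0$. Differentiating and substituting $1/m=(1-y)\tan\psi$ gives
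\[
z'=\Phi(\psi,y):=(1-y)\tan\psi\,\Big(1-y-\frac{y}{\sin^2\psi}\Big)+\frac{y\cos\psi}{\sqrt2}.
\]
Expanding, we find
\[
\Phi\Big(\psi,\frac{\sin\psi}{\sqrt2}\Big)=-\frac{(\sqrt2\sin\psi-1)^2}{\sqrt2\cos\psi}\le0 .
\]
Suppose that $z(m_2)>0$, and let $m_1>0$ be the last zero of $z$ before $m_2$. On $[m_1,m_2]$ the function $\psi$ stays in a compact subset of $(0,\pi/2)$, where $\Phi$ is smooth. So $z'\le\Lambda z$ on this interval, for some constant $\Lambda$. Gr\"onwall's inequality gives $z(m_2)\le0$, a contradiction.
\end{proof}

\end{document}
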